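# A closed formula for compact manifolds with parallel Weyl tensor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derdzinski and Roter proved that in every dimension $n=3j+2\ge5$ and every indefinite signature there is a compact Ricci-recurrent manifold with parallel Weyl tensor that is neither conformally flat nor locally symmetric. Their manifolds are torus bundles over the circle that are not covered by a torus. Derdzinski and Terek extended the existence result to all $n\ge5$. Both proofs obtain the metric from an implicit function theorem. We prove the theorem for all $n\ge5$ and all indefinite signatures by writing down one elementary formula and checking it directly.

## 1. Introduction

A pseudo-Riemannian manifold of dimension $n\ge4$ is *essentially conformally symmetric* (ECS) if its Weyl tensor $W$ is parallel, but it is neither conformally flat nor locally symmetric. It is *Ricci-recurrent* if $\mathrm{Ric}$ and $\nabla_X\mathrm{Ric}$ are linearly dependent at every point, for every vector field $X$.

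### Previous results

Roter [R1] constructed noncompact Ricci-recurrent ECS manifolds in all dimensions $n\ge4$. The first compact examples are due to Derdzinski and Roter.

**Theorem** ([DR]). *In every dimension $n=3j+2\ge5$ there is a compact Ricci-recurrent ECS manifold of any prescribed indefinite signature, which is diffeomorphic to a torus bundle over the circle, but is not homeomorphic to, or even covered by, the torus $T^n$.*

Their proof gives a criterion for Roter's metrics to have compact quotients. The criterion is met by finding nonconstant periodic solutions of three coupled Riccati equations, whose integrals are prescribed by the roots of a cubic polynomial. These solutions come from a submersion argument. As the authors note, this describes neither the metrics nor the groups explicitly.

The simplest proof I know in the literature is that of Derdzinski and Terek [DT1], which covers all $n\ge5$; see also the survey [T]. It takes Roter's metrics and the isometry groups of [DR] as given, and has three further parts:

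1. It constructs matrices in $\mathrm{GL}(n-2,\mathbb Z)$ with distinct positive eigenvalues different from $1$.
2. It realizes these spectra by periodic solutions of a matrix Riccati equation, using the inverse mapping theorem in Banach spaces and a lemma on smoothness-preserving retractions.
3. It builds a group acting freely and properly discontinuously with compact quotient.

A different construction [DT2] gives compact ECS manifolds in odd dimensions and semi-neutral signature. These three papers are the sources of compact examples cited in the recent paper [DT3].

### The result

Put
$$\lambda=\tfrac12(3+\sqrt5),\qquad p=\log\lambda ,$$
so that $\lambda+\lambda^{-1}=3$. Let $h=h(\tau)$ be any smooth function on $\mathbb R$ such that
$$h\text{ is positive, nonconstant and $p$-periodic, and } h''<h. \tag{1}$$
For example, take $h(\tau)=2+\nu^2+\cos\nu\tau$ with $\nu=2\pi/p$. Then $h-h''=1+(1+\nu^2)(1+\cos\nu\tau)\ge1$.

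**Theorem 1.** *Let $n=m+2\ge5$, let $\varepsilon_1,\dots,\varepsilon_m\in\{1,-1\}$, and let $h$ satisfy (1). On $\mathbb R^n$, with coordinates $\tau,s,x_1,\dots,x_m$, the metric*
$$g=\sqrt{1-\frac{h''}{h}}\;\Big(2\,d\tau\,ds+\varepsilon_1e^{2\tau}dx_1^2+\varepsilon_2e^{-2\tau}dx_2^2+h^2\sum_{i=3}^m\varepsilon_i\,dx_i^2\Big) \tag{2}$$
*is ECS and Ricci-recurrent. It descends to a compact quotient $M=N\times T^{n-3}$, where $N$ is the mapping torus of the automorphism $\left(\begin{smallmatrix}0&-1\\1&3\end{smallmatrix}\right)$ of $T^2$. The manifold $M$ is a $T^{n-1}$-bundle over the circle, and is neither homeomorphic to nor covered by $T^n$.*

The sign pattern of $g$ is $(+,-,\varepsilon_1,\dots,\varepsilon_m)$, so every indefinite signature occurs. Thus Theorem 1 contains the full theorem of [DR], in the larger range of dimensions of [DT1].

What is new is formula (2) and the resulting proof, given in Sections 2 and 3. It needs no existence theorem for differential equations and no perturbation argument. The arithmetic reduces to one $2\times2$ matrix, and the quotient is visibly a mapping torus. No result on ECS manifolds is used, not even Roter's curvature computation.

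Section 4 is not needed for the proof. It recovers the additional properties obtained in [DT1]. It also realizes the nilmanifold fibres that the construction of [DR] allows but its existence argument does not produce.

### The idea, and credit for the ingredients

The Weyl tensor of a metric $2\,d\tau\,ds+\sum\varepsilon_iv_i(\tau)^2dx_i^2$ is parallel exactly when the functions $v_i''/v_i$ differ by constants. A conformal factor depending on $\tau$ multiplies all these differences by one common function. For $(v_i)=(e^\tau,e^{-\tau},h,\dots,h)$ there is only one difference to control, namely $1-h''/h$, because $e^\tau$ and $e^{-\tau}$ both satisfy $v''=v$. The conformal factor in (2) makes this difference equal to $1$.

The monodromy on the $x$-variables then has spectrum $(\lambda^{-1},\lambda,1,\dots,1)$. The spectra used in [DR] and [DT1] avoid the eigenvalue $1$, at which the linearized operator of [DT1] is not invertible.

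The ingredients are classical. Section 2 is the standard curvature computation for plane waves in Rosen coordinates, and (7) below is the Liouville transformation. In Brinkmann coordinates, (2) belongs to Roter's family [R1]. Roter also studied conformal changes of metrics with recurrent Weyl tensor [R2]. The manifold $N$ is the usual compact quotient of $\mathrm{Sol}$, and lattices of this kind give compact quotients of Cahen–Wallach symmetric spaces; see [KO] and [LT, Example 4.11]. The plan of closing up a periodic plane wave by a toral automorphism is from [DR]. So is the observation that two of the Riccati equations can be solved in terms of one free function.

## 2. Curvature of diagonal plane waves

Our conventions are $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R(X,Y,Z,V)=g(R(X,Y)V,Z)$. The Ricci tensor is the contraction of $R$ in the first and third arguments. For $1$-forms, $2\alpha\beta=\alpha\otimes\beta+\beta\otimes\alpha$ and $\alpha\wedge\beta=\alpha\otimes\beta-\beta\otimes\alpha$. A dot denotes $d/dt$, and a prime denotes $d/d\tau$.

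**Lemma 2.** *Let $u_1,\dots,u_m$ be smooth positive functions of $t$, and let*
$$g=2\,dt\,ds+\sum_{i=1}^m\varepsilon_i\,u_i^2\,dx_i^2. \tag{3}$$
*Put $q_i=\ddot u_i/u_i$, $f=\frac1m\sum_iq_i$ and $\omega_i=u_i\,dt\wedge dx_i$. Then $dt$ and all the $\omega_i$ are parallel, and*
$$\mathrm{Ric}=-mf\,dt^2,\qquad W=\sum_{i=1}^m\varepsilon_i\,(f-q_i)\,\omega_i\otimes\omega_i. \tag{4}$$

*Proof.* Write $\partial_i=\partial/\partial x_i$. The formula for the Christoffel symbols gives
$$\nabla_{\partial_t}\partial_i=\nabla_{\partial_i}\partial_t=(\dot u_i/u_i)\,\partial_i,\qquad \nabla_{\partial_i}\partial_i=-\varepsilon_iu_i\dot u_i\,\partial_s,$$
and zero for all other pairs of coordinate fields. Put $e_i=\partial_i/u_i$. The only possibly nonzero derivatives of the frame $\partial_t,\partial_s,e_1,\dots,e_m$ along coordinate fields are then
$$\nabla_{\partial_i}\partial_t=\dot u_i\,e_i,\qquad \nabla_{\partial_i}e_i=-\varepsilon_i\dot u_i\,\partial_s. \tag{5}$$
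The dual coframe consists of $dt$, $ds$ and $\theta_i=u_i\,dx_i$. By (5), $\nabla dt=0$ and $\nabla_X\theta_i=-\dot u_i\,dx_i(X)\,dt$. Hence $\omega_i=dt\wedge\theta_i$ is parallel.

Also by (5), $R(\partial_s,\cdot)=0$ and $R(\partial_i,\partial_j)=0$. The operator $R(\partial_t,\partial_i)$ sends $\partial_t$ to $\ddot u_ie_i$, sends $e_i$ to $-\varepsilon_i\ddot u_i\partial_s$, and kills the rest of the frame. That is,
$$R=-\sum_i\varepsilon_i\,q_i\,\omega_i\otimes\omega_i .$$
Since $dt$ is null and orthogonal to $\theta_i$, the Ricci contraction of $\omega_i\otimes\omega_i$ is $\varepsilon_i\,dt^2$. So $\mathrm{Ric}=-mf\,dt^2$, and the scalar curvature is zero.

Therefore $W=R-\frac1m\,\mathrm{Ric}\odot g=R+f\,dt^2\odot g$. Here $\odot$ is the Kulkarni–Nomizu product, the bilinear product of symmetric $2$-tensors with $\alpha^2\odot\beta^2=(\alpha\wedge\beta)\otimes(\alpha\wedge\beta)$. Polarizing in $\beta$ gives $dt^2\odot(dt\,ds)=0$. Thus $dt^2\odot g=\sum_i\varepsilon_i\,\omega_i\otimes\omega_i$, which proves (4). ∎

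## 3. Proof of Theorem 1

**Step 1: $W$ is parallel and nonzero, and $g$ is Ricci-recurrent.** Put
$$\rho=\Big(1-\frac{h''}{h}\Big)^{-1/4},\qquad t=\int_0^\tau\rho^{-2}. \tag{6}$$
As $\rho$ is positive and periodic, $\tau\mapsto t$ is a diffeomorphism of $\mathbb R$, and $p$-periodic functions of $\tau$ are periodic functions of $t$. In the coordinate $t$, the metric (2) has the form (3) with
$$u_i=v_i/\rho,\qquad (v_1,\dots,v_m)=(e^\tau,e^{-\tau},h,\dots,h).$$
Since $d/dt=\rho^2\,d/d\tau$, we get $\dot u_i=\rho v_i'-\rho'v_i$ and $\ddot u_i=\rho^2(\rho v_i''-\rho''v_i)$. Hence
$$q_i=\rho^4\Big(\frac{v_i''}{v_i}-\frac{\rho''}{\rho}\Big). \tag{7}$$
Write $q=q_3$; this is where $n\ge5$ is used. As $\rho^4(1-h''/h)=1$, formula (7) gives
$$q_1=q_2=q+1,\qquad q_3=\dots=q_m=q.$$
So $f=q+2/m$, and (4) becomes
$$\mathrm{Ric}=-(mq+2)\,dt^2,\qquad W=\frac{2-m}{m}\sum_{i\le2}\varepsilon_i\,\omega_i\otimes\omega_i+\frac2m\sum_{i\ge3}\varepsilon_i\,\omega_i\otimes\omega_i. \tag{8}$$
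The $\omega_i$ are parallel and linearly independent, so $\nabla W=0$ and $W\ne0$. As $dt$ is parallel, both $\mathrm{Ric}$ and $\nabla_X\mathrm{Ric}$ are multiples of $dt^2$. Hence $g$ is Ricci-recurrent.

**Step 2: $g$ is not locally symmetric.** By (8), it suffices to show that $q$ is nonconstant, for then $\nabla\mathrm{Ric}\not\equiv0$.

The function $u=u_3=h/\rho$ is positive and periodic, and $\ddot u=qu$. If $q$ were constant, integration over a period would give $q=0$. Then $u$ would be affine in $t$ and periodic, hence constant. But
$$u^4=h^4-h^3h''$$
is at least $(\max h)^4$ at a maximum point of $h$, and at most $(\min h)^4$ at a minimum point. As $h$ is nonconstant, so is $u$, a contradiction.

**Step 3: the compact quotient.** On the $(x_1,x_2)$-plane, let $D=\mathrm{diag}(\lambda^{-1},\lambda)$ and $w=(1,1)$. Let $\Lambda$ be the lattice with basis $w,Dw$. Since $D^2=3D-I$, the matrix of $D$ in this basis is $\left(\begin{smallmatrix}0&-1\\1&3\end{smallmatrix}\right)\in\mathrm{SL}(2,\mathbb Z)$. Thus $D\Lambda=\Lambda$.

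Let $L=\mathbb Z\times\Lambda\times\mathbb Z^{m-2}$ act by translations on $(s,x_1,\dots,x_m)$. The coefficients of (2) depend only on $\tau$, so $g$ descends to $\mathbb R\times T^{n-1}$, where $T^{n-1}=\mathbb R^{n-1}/L$. The map
$$\Phi(\tau,s,x_1,x_2,x_3,\dots,x_m)=(\tau+p,\;s,\;\lambda^{-1}x_1,\;\lambda x_2,\;x_3,\dots,x_m)$$
is an isometry of (2), because $h$ is $p$-periodic and $\Phi$ preserves $e^\tau dx_1$ and $e^{-\tau}dx_2$. It induces the map $(\tau,y)\mapsto(\tau+p,Fy)$ of $\mathbb R\times T^{n-1}$, where $F$ is the torus automorphism $\mathrm{id}\times D\times\mathrm{id}$.

Hence $g$ descends to the mapping torus $M$ of $F$. This is a compact $T^{n-1}$-bundle over $\mathbb R/p\mathbb Z$. Since $F$ is the identity on the variables $s,x_3,\dots,x_m$, we have $M=N\times T^{n-3}$.

**Step 4: $T^n$ does not cover $M$.** The group $\pi_1M$ is the deck group of $\mathbb R^n\to M$, generated by $L$ and $\Phi$. Suppose there is a covering map $T^n\to M$, for instance a homeomorphism. It has finitely many sheets, so $\pi_1M$ has an abelian subgroup of finite index. This subgroup contains $\Phi^k$ and the translation by $lw$, for some integers $k,l\ge1$. But $\Phi^k$ conjugates that translation to the translation by $lD^kw\ne lw$. This contradiction completes the proof. ∎

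## 4. Complements

### The additional properties in [DT1]

The examples of [DT1, Theorem A] are also geodesically complete, of rank one and not locally homogeneous, and they have infinite-dimensional local moduli. Here the *rank* is the dimension of the space of covectors $\xi$ at a point such that $\xi\wedge W(X,Y,\cdot,\cdot)=0$ for all $X,Y$. Our examples share these properties.

**Proposition 3.** *The manifolds of Theorem 1 are geodesically complete, have rank one, and are not locally homogeneous. If two real-analytic functions $h,\tilde h$ satisfying (1) give metrics with isometric nonempty open subsets, then $\tilde h(\tau)=C\,h(\pm\tau+\tau_0)$ for some constants $C>0$ and $\tau_0$. In particular, in each dimension and signature the local isometry types form an infinite-dimensional family.*

*Proof.* With affine parameter $\sigma$, the geodesic equations of (3) are
$$\frac{d^2t}{d\sigma^2}=0,\qquad \frac{d}{d\sigma}\Big(u_i^2\frac{dx_i}{d\sigma}\Big)=0,\qquad \frac{d^2s}{d\sigma^2}=\sum_i\varepsilon_iu_i\dot u_i\Big(\frac{dx_i}{d\sigma}\Big)^2 .$$
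The $u_i$ are positive on all of $\mathbb R$, so successive integration solves these equations for all $\sigma$. This gives completeness.

All coefficients of $W$ in (8) are nonzero. The condition on $\xi$ therefore reads $\xi\wedge dt\wedge dx_i=0$ for all $i$, which means $\xi\in\mathbb R\,dt$. So the rank is one.

The $1$-forms $\omega_i(X,\cdot)=dt(X)\,\theta_i-\theta_i(X)\,dt$ have inner products $\varepsilon_i\delta_{ij}\,dt(X)^2$. By (8), the inner product of the $2$-tensor $W(X,\cdot,X,\cdot)$ with itself is then $\frac{2(m-2)}m\,dt(X)^4$. So any local isometry between two of our metrics preserves $dt$ up to sign. By the formula for $\mathrm{Ric}$, it also preserves the function $q$. As $q$ is nonconstant, $g$ is not locally homogeneous.

In the analytic case, it follows that any nonempty open subset determines the function $q(t)$ on all of $\mathbb R$, up to a substitution $t\mapsto\pm t+t_0$. It remains to recover $h$ from $q$.

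The bounded solutions of $\ddot u=qu$ are the multiples of $u_3$, because the second solution $u_3\int u_3^{-2}dt$ is unbounded. The functions $u_1,u_2$ form a basis of the solutions of $\ddot u=(q+1)u$, and the only solutions tending to $0$ at an end of $\mathbb R$ are multiples of $u_1$ or of $u_2$. So $q$ determines $u_3$ and the unordered pair $\{u_1,u_2\}$, up to positive constant factors. The claim follows from $e^{2\tau}=u_1/u_2$ and $h=u_3/\sqrt{u_1u_2}$. ∎

### Nilmanifold fibres

The construction of [DR] allows the fibre to be a torus or a $2$-step nilmanifold, but only the torus is realized there. The same metrics (2) realize the other case.

**Proposition 4.** *Each metric (2) also descends to a compact bundle over the circle with fibre $(\Sigma\backslash H)\times T^{n-4}$, where $H$ is the three-dimensional Heisenberg group and $\Sigma$ is a lattice in $H$.*

*Proof.* Write $E=e^{-2\tau}$. For $a,b,c\in\mathbb R$, let $\Psi_{a,b,c}$ fix $\tau$ and $z=(x_3,\dots,x_m)$, and act by
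$$x_1\mapsto x_1+a+bE,\qquad x_2\mapsto x_2+b,\qquad s\mapsto s+c+\varepsilon_1b\,(2x_1+a+bE).$$
Pullback by this map adds $4\varepsilon_1b\,d\tau\,(dx_1-bE\,d\tau)$ to $2\,d\tau\,ds$, and subtracts the same tensor from $\varepsilon_1e^{2\tau}dx_1^2$. So it is an isometry of (2). Direct substitution gives
$$\Psi_{a,b,c}\,\Psi_{\hat a,\hat b,\hat c}=\Psi_{a+\hat a,\;b+\hat b,\;c+\hat c+\varepsilon_1(\hat ab-a\hat b)},\qquad \Phi\,\Psi_{a,b,c}\,\Phi^{-1}=\Psi_{a/\lambda,\;\lambda b,\;c}.$$
Thus these maps form a Heisenberg group $H$. Since $\det(w,Dw)=\sqrt5$, those with $(a,b)\in\Lambda$ and $c\in\sqrt5\,\mathbb Z$ form a subgroup $\Sigma$. It is discrete, cocompact and normalized by $\Phi$.

The map $(\tau,\Psi,z)\mapsto\Psi(\tau,0,0,0,z)$ is a diffeomorphism $\mathbb R\times H\times\mathbb R^{n-4}\to\mathbb R^n$. Under it, $H$ acts by left translations, and $\Phi$ acts by $(\tau,\Psi,z)\mapsto(\tau+p,\Phi\Psi\Phi^{-1},z)$. Dividing by $\Sigma$, by the integer translations of $z$, and by $\Phi$ therefore gives a mapping torus with the stated fibre. ∎
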